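\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\fra}{\mathfrak a}
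\newcommand{\bbA}{\mathbb A}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\be}{\mathbf e}

\title[Automorphy lifting for adequate image]{A shorter proof of automorphy lifting for adequate residual image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of Thorne's minimal and ordinary automorphy lifting theorems for Galois representations with adequate residual image. We show that the integral comparison of spherical and parahoric level at Taylor--Wiles primes can be omitted, so that no modular representation theory is needed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

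This paper contains a new proof of the two automorphy lifting theorems of Thorne \cite[Theorems 7.1 and 9.1]{Tho12}, with their original hypotheses and conclusions. In particular, the odd prime $l$ may be smaller than the dimension $n$.

Both are proved by the Taylor--Wiles--Kisin method on definite unitary groups, as set up in \cite{CHT08}. One enlarges a module $H$ of automorphic forms to modules $H_Q$, ramified at auxiliary sets of primes $Q$ and free over group rings $\cO[\Delta_Q]$, and takes a limit. Thorne's idea, which we keep, is to let inertia at $v\in Q$ act by a scalar on a whole eigenspace of Frobenius. The level at $v$ is then of parahoric type.

The hard step in \cite{Tho12} is to identify the $\Delta_Q$-coinvariants of $H_Q$ with $H$ integrally (Proposition 5.9 and Lemma 5.10 there). It uses Vign\'eras's classification of the unramified mod $l$ representations of $\GL_n$ and a computation in the mod $l$ Iwahori--Hecke algebra. The later treatments closest to ours, those of Miagkov--Thorne \cite[\S2]{MT23} and Whitmore \cite[\S5]{Whi22}, work in other settings and also make such a comparison in characteristic $l$.

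Our main observation is that this step is unnecessary. It is enough that the coinvariants become isomorphic to $H$ after inverting $l$. The lattices may then vary with $Q$, and their limit need not be isomorphic to $H$ even rationally. But the limit is killed by the annihilator of $H$, and its support contains every eigensystem of $H$. An automorphy lifting theorem uses nothing more. The local theory thereby shrinks to one statement about Jacquet modules in characteristic zero, Proposition \ref{local}, which replaces all of \cite[\S5]{Tho12}.

There are two further savings. We add no prime to make the level small, using instead the treatment of isotropy groups of Khare--Wintenberger \cite{KW09}. This removes one local lifting ring and the need to follow its components through the argument. We also patch only once: in the ordinary case, the Hida tower and both of Taylor's deformation problems \cite{Tay08} are accounted for by extra diamond operators on a single module.

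Several ingredients are adapted from earlier work. Section \ref{tw} is the Galois cohomology argument of \cite[\S4]{Tho12}, which was corrected in \cite[\S7]{Tho17}. Lemma \ref{taylor} is due to Taylor, with the extension to $l\leq n$ in \cite[\S3]{Tho12}. Letting the level at $l$ grow during patching is familiar from, for example, \cite{KT17}, and patching with a comparison valid up to bounded torsion appears in \cite{NT23}. We assume no result of \cite{Tho12}. We quote the standard results on Galois representations, base change, local lifting rings and Hida theory, none of which involves a large image hypothesis. Among them is Caraiani's local-global compatibility, but at Taylor--Wiles primes we use compatibility only up to semisimplification. We do not discuss the finiteness theorems or the appendix of \cite{Tho12}.

Sections 1 to 3 collect background. Sections 4 and 5 treat Taylor--Wiles primes on the Galois and the automorphic side, and Section 6 contains the patching argument. The minimal theorem is proved in Section 7. Section 8 recalls Hida theory, and the ordinary theorem is proved in Section 9.

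\section*{Notation}

Fix an odd prime $l$ and an isomorphism $\iota:\Ql\to\mathbb C$, by which we identify these fields. Let $K\subset\Ql$ be finite over $\bbQ_l$, with integers $\cO$ and residue field $k$. We enlarge $K$ when convenient. The maximal ideal of a local ring $A$ is $\frm_A$. Unadorned tensor products are over $\cO$.

The cyclotomic character is $\epsilon$. The Artin map sends uniformizers to geometric Frobenius elements, and $\rec^T(\pi)=\rec(\pi\otimes|\det|^{(1-n)/2})$. We write $\sigma\times\tau$ for normalized parabolic induction. A \emph{weight} $\lambda$ is a family of integers $\lambda_{\tau,1}\geq\dots\geq\lambda_{\tau,n}$ indexed by field embeddings $\tau$ into $\Ql$.

If $L$ is an imaginary CM field, $L^+$ is its maximal totally real subfield and $c$ its complex conjugation. For each finite place $v$ of $L^+$ split in $L$ we choose a place of $L$ above it, again written $v$. Its residue field is $k(v)$, of order $q_v$, and $\rho_v$ means $\rho|_{G_{L_v}}$.

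\section{Automorphic Galois representations}

Let $F$ be an imaginary CM field. A pair $(\pi,\chi)$ is \emph{RAECSDC} if $\pi$ is a regular algebraic cuspidal representation of $\GL_n(\bbA_F)$, $\chi$ is an algebraic Hecke character of $F^+$ with $\chi_v(-1)=(-1)^n$ for $v\mid\infty$, and $\pi^c\cong\pi^\vee\otimes(\chi\circ N_{F/F^+}\circ\det)$. If $\pi^c\cong\pi^\vee$ we call $\pi$ \emph{RACSDC}. The local components of a cuspidal $\pi$ are generic.

\begin{theorem}[{\cite[Theorem 2.1.1]{BGGT14}, \cite{Car12,Car14}}]\label{lgc}
To a RAECSDC pair $(\pi,\chi)$ of weight $\lambda$ is attached a semisimple representation $r(\pi):G_F\to\GL_n(\Ql)$ with $r(\pi)^c\cong r(\pi)^\vee\epsilon^{1-n}r(\chi)$. It is de Rham above $l$ with Hodge--Tate weights $\lambda_{\tau,j}+n-j$, and $\WD(r(\pi)|_{G_{F_v}})^{F\text{-ss}}\cong\rec^T(\pi_v)$ for every finite place $v$.
\end{theorem}

We call $r(\pi)$, or the pair $(r(\pi),r(\chi))$, \emph{automorphic}. We call it \emph{ordinarily automorphic} if $\pi$ is $\iota$-ordinary in the sense of \cite[Definition 5.1.2]{Ger19}. Both notions are stable under twisting by algebraic characters.

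\begin{lemma}\label{bc}
\begin{enumerate}
\item Let $L/F$ be a soluble Galois CM extension. Suppose that $\rho^c\cong\rho^\vee\epsilon^{1-n}$ and that $\rho|_{G_L}$ is irreducible. Then $\rho$ is (ordinarily) automorphic if and only if $\rho|_{G_L}$ is.
\item There is a totally real soluble Galois extension of $F^+$ with prescribed Galois completions at finitely many finite places, linearly disjoint from any given finite extension.
\item If $\mu$ is an algebraic $l$-adic character of $G_{F^+}$ with the same value on all complex conjugations, then $\mu|_{G_F}=\psi\psi^c$ for an algebraic character $\psi$ of $G_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) see \cite[Lemma 2.2.2]{BGGT14} and \cite[Lemma 5.1.6]{Ger19}. The others are \cite[Lemmas 4.1.2 and 4.1.4]{CHT08}.
\end{proof}

\section{Adequate subgroups}

Let $H\subset\GL_n(k)$ be absolutely irreducible, and suppose that $k$ contains the eigenvalues of its elements. Write $\ad=M_n(k)$, and $\ad^0$ for the matrices of trace zero. Let $e_{g,\alpha}$ be the projector, polynomial in $g$, onto the generalized $\alpha$-eigenspace of $g$.

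\begin{definition}[Thorne]
The group $H$ is \emph{adequate} if $H^0(H,\ad^0)$, $H^1(H,k)$ and $H^1(H,\ad^0)$ vanish, and each irreducible submodule $W\subset\ad^0$ satisfies $\tr(e_{g,\alpha}W)\neq0$ for some $g\in H$ and some $\alpha$.
\end{definition}

\begin{lemma}\label{adequate}
If $H$ is adequate, then $H$ has no quotient of order $l$, $H^1(H,\ad)=0$, and the $e_{g,\alpha}$ span $M_n(k)$.
\end{lemma}
\begin{proof}
The first assertion restates $H^1(H,k)=0$. As $H^0(H,\ad^0)=0$, we have $l\nmid n$ and $\ad=\ad^0\oplus k$, which gives the second. The orthogonal complement of the $e_{g,\alpha}$ under the trace pairing is a submodule, contained in $\ad^0$ because $\sum_\alpha e_{g,\alpha}=1$. It has no irreducible submodule, so it is zero.
\end{proof}

We use adequacy only through these three properties and absolute irreducibility. They depend only on the projective image of $H$, and persist when $k$ is enlarged.

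\section{Deformation rings}\label{def}

Until the end of Section \ref{unitary} we fix the following.
\begin{itemize}
\item An imaginary CM field $L$, unramified over $L^+$ at all finite places, with $\zeta_l\notin L$ and $4\mid[L^+:\bbQ]$.
\item A finite set $S$ of finite places of $L^+$, split in $L$, containing those above $l$.
\item A representation $\rb:G_L\to\GL_n(k)$, unramified outside $S$, with $\rb^c\cong\rb^\vee\epsilon^{1-n}$ and $H=\rb(G_{L(\zeta_l)})$ adequate. We assume $k$ contains all eigenvalues of $\rb$.
\end{itemize}
Put $d_\infty=[L^+:\bbQ]\,n(n-1)/2$.

We recall some facts from \cite[\S\S2.1--2.2]{CHT08}. Let $\cG_n=(\GL_n\times\GL_1)\rtimes\{1,j\}$, where $j(g,a)j^{-1}=(a\,{}^tg^{-1},a)$. Then $\rb$ extends to $\overline r:G_{L^+}\to\cG_n(k)$, with multiplier $\epsilon^{1-n}$ times a character of $\Gal(L/L^+)$. We fix this multiplier. Every lift $\rho$ of $\rb$ to the integers of a finite extension of $K$ with $\rho^c\cong\rho^\vee\epsilon^{1-n}$ extends to a lift of $\overline r$. The $G_{L^+}$-module $\ad$ is self-dual under the trace pairing, and
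\begin{equation}\label{h0}
H^0(G_{L^+},\ad)=0,\qquad \sum_{v\mid\infty}\dim H^0(G_{L^+_v},\ad)\geq d_\infty.
\end{equation}
For a finite set $S_1\supset S$, the deformations of $\overline r$ unramified outside $S_1$ have a universal ring $R_{S_1}$. It is topologically generated by traces of elements of $G_L$ \cite[Lemma 2.1.12]{CHT08}. We choose representatives of the universal deformations which lift a fixed one over $R_S$.

Let $R_v^\square$ be the universal lifting ring of $\rb_v$, and $R^\loc=\widehat\bigotimes_{v\in S}R_v^\square$. Let $\cT$ be the power series ring over $\cO$ in the entries of $n\times n$ matrices $X_v$, $v\in S$. Then $R_{S_1}\hot\cT$ classifies deformations framed at $S$. It is an $R^\loc$-algebra through the lifts $(1+X_v)^{-1}\rho_v(1+X_v)$.

We always take $K$ so large that the components of the local rings below are geometrically irreducible. The irreducible components of a completed tensor product of such $\cO$-flat rings are then the products of components, and relative dimensions over $\cO$ add \cite[Lemma 3.3]{BGHT11}.

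\subsection*{Local lifting rings}

\begin{proposition}\label{rings}
\begin{enumerate}
\item Let $v\nmid l$. The maximal reduced $\cO$-flat quotient of $R_v^\square$ is equidimensional of relative dimension $n^2$. A lift corresponding under $\rec^T$ to a generic representation lies on only one component.
\item Let $v\mid l$. For a weight $\lambda$ and a finite extension $E/L_v$, a reduced $\cO$-flat quotient $R_v^{\lambda,E}$ of $R_v^\square$ has as its $\Ql$-points the lifts with Hodge--Tate weights $\lambda_{\tau,j}+n-j$ which are crystalline over $E$. Its generic fibre is regular, of pure dimension $n^2+[L_v:\bbQ_l]n(n-1)/2$.
\item Let $v\mid l$, with $\rb_v$ trivial and $[L_v:\bbQ_l]>n(n+1)/2+1$. Put $D_v=(\cO_{L_v}^\times/\mathrm{torsion})^n$. There is a reduced, $\cO$-flat, geometrically irreducible quotient $R_v^\triangle$ of $R_v^\square[[D_v]]$, of relative dimension $n^2+[L_v:\bbQ_l]n(n+1)/2$, with the following $\Ql$-points: the pairs $(\rho,\psi)$ such that $\rho$ is conjugate to an upper triangular representation whose diagonal characters satisfy $\chi_i\circ\Art=\psi_i$ on $\cO_{L_v}^\times$.
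\end{enumerate}
\end{proposition}
\begin{proof}
For (1) see \cite[\S1.3 and Lemma 1.3.2]{BGGT14}. For (2) see \cite{Kis08} and \cite[\S1.4]{BGGT14}. For (3) see \cite[\S3]{Ger19} and \cite[Proposition 3.14]{Tho15}.
\end{proof}

For lifts of $\rb_v$ to $\cO$, write $\rho_1\sim\rho_2$ if they lie on a common geometric component of the generic fibre of $R_v^\square$ (if $v\nmid l$) or of some $R_v^{\lambda,E}$ (if $v\mid l$). Write $\rho_1\leadsto\rho_2$ if in addition $\rho_1$ lies on no other component. Restricting to an open subgroup preserves $\sim$. So does twisting both lifts by one character, de Rham if $v\mid l$. Indeed, these operations are induced by maps of lifting rings. For $v\nmid l$, any two unramified lifts satisfy $\sim$, since a power series ring classifies such lifts.

\subsection*{Taylor's lifting rings}

This subsection is needed only for the ordinary theorem. Let $l^a\geq n$ with $a\geq1$, let $\zeta\in\cO$ have order $l^a$, and let $q\equiv1\bmod l^a$. For $z\in\{1,\zeta\}$ let $\cM_z$ be the reduced $\cO$-scheme of pairs $(\Phi,\Sigma)\in\GL_n^2$ with
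\[
\Phi\Sigma\Phi^{-1}=\Sigma^q,\qquad\det(X-\Sigma)=\prod_{i=1}^n(X-z^i).
\]
Since $X^q\equiv X$ modulo $(l,(X-1)^n)$, both special fibres have the same points, namely the commuting pairs with $\Sigma$ unipotent. Let $R^z$ be the completed local ring of $\cM_z$ at $(1,1)\in\cM_z(k)$.

\begin{lemma}\label{taylor}
Both rings $R^z$ are $\cO$-flat and equidimensional of relative dimension $n^2$. The scheme $\Spec R^\zeta$ is geometrically irreducible. Each component of $\Spec R^1$ has a point of characteristic $l$ lying on no other component.
\end{lemma}
\begin{proof}
Let $J$ be a unipotent Jordan matrix with $m$ blocks. Its centralizer $C$ in $\GL_{n/\cO}$ is open in an affine space. Its conjugacy class $\GL_n/C$ is the locally closed subscheme of $\GL_n$ on which the cokernels of the $(\Sigma-1)^i$ are locally free of the same ranks as for $J$. In particular $J^q$ is conjugate to $J$ over $\cO$. So the locus $Y_J\subset\cM_1$ where $\Sigma$ has the Jordan type of $J$ is a bundle over $\GL_n/C$ with fibre $C$. It is smooth over $\cO$, with geometrically irreducible fibres of dimension $n^2$. The $Y_J$ cover $\cM_1$, which is therefore flat of pure relative dimension $n^2$.

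Call a point of $Y_J(\overline k)$ \emph{general} if $\Phi$ has $m$ distinct eigenvalues, the largest number possible. This is a non-empty open condition, so general points are dense in the special fibre. At such a point $\Sigma$ has one Jordan block on each generalized eigenspace of $\Phi$.

Let $A$ be the strict henselization of $\cM_1$ at a general point. Hensel's lemma gives a $\Phi$-stable decomposition $A^n=\bigoplus_{i=1}^mV_i$. The operator $\operatorname{Ad}\Phi-1$ is invertible on $\bigoplus_{i\neq j}\Hom(V_i,V_j)$, with inverse a polynomial in itself, and it maps $A[\Sigma]$ into $lA[\Sigma]$. The projection $W$ of $A[\Sigma]$ to this sum thus satisfies $W\subset lW$, and vanishes. So $\Sigma$ preserves each $V_i$, and $V_i$ is a cyclic $A[\Sigma]$-module by Nakayama's lemma. Hence $\Sigma$ has the Jordan type of $J$ throughout $\Spec A$, and $\cM_1$ agrees with the smooth scheme $Y_J$ near our point. By excellence, $R^1$ is regular at the generic points of its special fibre. Every component contains such a point, for reasons of dimension. This proves the assertions about $R^1$.

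At a general point we may take each block of $\Sigma$ to be a companion matrix, and the corresponding block of $\Phi$ is a polynomial in it. Distribute the roots $\zeta^i$ among the blocks, lift to companion matrices with these roots, and lift the polynomials. This lifts the point to characteristic zero in $\cM_\zeta$, so $\cM_\zeta$ is flat. In its generic fibre $\Sigma$ has distinct eigenvalues and commutes with $\Phi$, so this fibre is smooth of dimension $n^2$.

Thus $R^\zeta[1/l]$ is regular, and it remains to prove that it is geometrically connected. Take a point $(\Phi,\Sigma)\equiv(1,1)$ with values in the integers $\cO'$ of a finite extension. Its $\GL_n(\cO')$-conjugates form a family over the $l$-adic completion of $\cO'[\GL_n]$, which is a domain. We may therefore assume both matrices upper triangular, with $\Sigma_{ii}=\zeta^i$. Multiplying the $(i,j)$ entries by $t^{j-i}$ gives a family over $\cO'\langle t\rangle$ joining the point to a diagonal pair. These diagonal pairs form one family over a power series ring.
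\end{proof}

\section{Taylor--Wiles primes}\label{tw}

A \emph{Taylor--Wiles datum} is a finite set $Q$ of places $v\notin S$ of $L^+$, split in $L$, together with three choices for each $v\in Q$: a non-trivial quotient $\Delta_v$ of $k(v)^\times$ of $l$-power order, a geometric Frobenius lift $\phi_v$, and an eigenvalue $\alpha_v$ of $\rb(\phi_v)$. Put $\Delta_Q=\prod\Delta_v$, and let $\langle\cdot\rangle:I_{L_v}\to\Delta_v$ be induced by $\Art^{-1}$.

For a lift $\rho$ of $\rb$, Hensel's lemma gives a unique idempotent $e_v$, polynomial in $\rho(\phi_v)$, lifting $\overline e_v=e_{\rb(\phi_v),\alpha_v}$. Let $R^Q$ be the quotient of $R_{S\cup Q}[\Delta_Q]$ by the relations
\begin{equation}\label{cond}
\rho(\sigma)=1+(\langle\sigma\rangle-1)e_v\qquad(v\in Q,\ \sigma\in I_{L_v}).
\end{equation}
Sending $\Delta_Q$ to $1$ gives a surjection $R^Q\to R_S$. Let $h=\dim H^1(G_{L^+,S},\ad(1))$.

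\begin{proposition}\label{primes}
For each $N\geq1$ there are $h$ places $v$ with $q_v\equiv1\bmod l^N$, and eigenvalues $\alpha_v$, such that for any choice of the $\Delta_v$ the ring $R^Q\hot\cT$ is topologically generated over $R^\loc$ by $h-d_\infty$ elements.
\end{proposition}
\begin{proof}
Put $h_v^0=\dim H^0(G_{L_v},\ad)$, and let $\cL_v=0$ for $v\in S$. For $v\in Q$, the first order deformations satisfying \eqref{cond} form the subspace
\[
\cL_v=H^1_{\mathrm{ur}}(G_{L_v},\ad)\oplus k\cdot\eta_v\overline e_v,
\]
where $\eta_v:G_{L_v}\to k$ is a ramified homomorphism. It has dimension $h_v^0+1$. Its annihilator $\cL_v^\perp$ consists of the unramified classes $\xi$ with $\tr(\overline e_v\xi(\phi_v))=0$. The relative tangent space of $R^Q\hot\cT$ over $R^\loc$ is an extension of the Selmer group $H^1_\cL$ by $\bigoplus_{v\in S}H^0(G_{L_v},\ad)$. By the Greenberg--Wiles formula \cite[(8.7.9)]{NSW08} and \eqref{h0}, its dimension is
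\[
\dim H^1_\cL+\sum_{v\in S}h_v^0\leq\dim H^1_{\cL^\perp}+\#Q-d_\infty.
\]
Now $H^1_{\cL^\perp}$ is cut out of $H^1(G_{L^+,S},\ad(1))$ by one linear form for each $v\in Q$. We choose the places one at a time so that it vanishes. By Chebotarev's theorem it suffices, given a cocycle $\xi$ with non-zero class, to find $\sigma\in G_{L_N}$ and $\alpha$ with $\tr(e_{\rb(\sigma),\alpha}\xi(\sigma))\neq0$. Here $L_N=L(\zeta_{l^N})$.

Let $M/L_N$ be the extension cut out by $\rb$. Since $H$ has no quotient of order $l$, we have $\Gal(M/L_N)=H$. The group $H^1(H,\ad)$ vanishes. So does $H^1(\Gal(L_N/L),k(1))$, because $\zeta_l\notin L$ and so a subgroup of order prime to $l$ acts non-trivially on $k(1)$. By inflation-restriction, $H^1(\Gal(M/L),\ad(1))=0$. As $l$ is odd, the class of $\xi$ is non-zero on $G_L$. Hence $\xi(\tau)\neq0$ for some $\tau\in G_M$.

By Lemma \ref{adequate} there are $\sigma\in G_{L_N}$ and $\alpha$ with $\tr(e_{\rb(\sigma),\alpha}\xi(\tau))\neq0$. Since $\rb(\tau\sigma)=\rb(\sigma)$ and $\xi(\tau\sigma)=\xi(\tau)+\xi(\sigma)$, one of $\sigma$ and $\tau\sigma$ has the required property.
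\end{proof}

\section{Parahoric invariants in characteristic zero}

Let $v$ belong to a Taylor--Wiles datum. We put $E=L_v$ and drop $v$ from the notation. Let $d$ be the multiplicity of $\alpha$ in the characteristic polynomial of $\rb(\phi)$, and let $\varpi$ be the uniformizer corresponding to $\phi$.

Let $P=MN$ be the upper triangular parabolic with $M=\GL_d\times\GL_{n-d}$, and let $\frp\subset\GL_n(\cO_E)$ be the preimage of $P(k(v))$. The determinant of the first block gives a surjection $\frp\to\Delta$. Call its kernel $\frp_1$, and put $M_1=M(E)\cap\frp_1$. For $1\leq j\leq d$ set
\[
t_j=\diag(\varpi1_j,1_{n-j}),\qquad V_j=[\frp_1t_j\frp_1].
\]

We use two standard consequences of the Iwahori decomposition of $\frp_1$. First, $[M_1mM_1]\mapsto[\frp_1m\frp_1]$ is a ring homomorphism on the part of the Hecke algebra of $(M,M_1)$ supported on positive elements \cite[Corollary 6.12]{BK98}. That algebra is commutative, because transposition fixes each double coset. So the $V_j$ commute with each other and with $\Delta$. Second, for an admissible representation $\pi$ over $\Ql$, with unnormalized Jacquet module $\pi_N$, the projection
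\begin{equation}\label{jacquet}
\pi^{\frp_1}\to(\pi_N)^{M_1}
\end{equation}
is surjective, its kernel is killed by a power of $V_d$, and it carries $V_j$ to $q^{j(n-d)}[M_1t_jM_1]$ \cite[\S\S3.3 and 4.1]{Cas95}.

A subscript $\alpha$ denotes the sum of the simultaneous generalized eigenspaces on which each $V_j$ has an eigenvalue in $\Zl$ reducing to $\binom dj\alpha^j$. For a finite $\cO$-module it denotes the localization at the corresponding maximal ideal of $\cO[V_1,\dots,V_d]$, which is a direct summand.

\begin{proposition}\label{local}
Let $\pi$ be an irreducible generic representation of $\GL_n(E)$ over $\Ql$. Let $\rho$ be a lift of $\rb_v$ to $\Zl$ with $(\rho|_{W_E})^{ss}\cong\rec^T(\pi)^{ss}$.
\begin{enumerate}
\item The space $\pi^{\frp_1}_\alpha$ has dimension at most one. It is a line with trivial action of $\Delta$ if and only if $\pi$ is unramified.
\item If it is a line on which $\Delta$ acts by $\theta$, then $\rho(\sigma)=1+(\theta(\langle\sigma\rangle)-1)e_v$ for all $\sigma\in I_E$.
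\end{enumerate}
\end{proposition}
\begin{proof}
As $\alpha\neq0$, the map \eqref{jacquet} is an isomorphism on $\alpha$-parts. Let $\pi_1\otimes\pi_2$ be an irreducible subquotient of the normalized Jacquet module. It has $M_1$-invariants exactly when $\pi_2$ and $\pi_1\otimes(\theta^{-1}\circ\det)$ are unramified for a character $\theta$ of $\Delta$, extended to $E^\times$ by $\theta(\varpi)=1$. The invariants are then a line, on which $\Delta$ acts by $\theta$.

For a character $\chi$ put $\beta(\chi)=q^{(n-1)/2}\chi(\varpi)$. If $\pi_1$ has cuspidal support $\chi_1,\dots,\chi_d$, the Satake isomorphism shows that $V_j$ acts on this line by
\[
q^{j(1-j)/2}s_j(\beta(\chi_1),\dots,\beta(\chi_d)),
\]
with $s_j$ the elementary symmetric polynomial. Since $q\equiv1\bmod l$, the line lies in the $\alpha$-part if and only if every $\beta(\chi_i)$ reduces to $\alpha$.

In particular, there is nothing to prove unless the cuspidal support of $\pi$ consists of $n$ characters. Their values $\beta(\chi)$ are then the eigenvalues of $\rho(\phi)$. Let $A$ be the multiset of the $d$ characters for which $\beta(\chi)$ reduces to $\alpha$, and $B$ the multiset of the others. Since $q\equiv1\bmod l$, no member of $A$ differs from a member of $B$ by $|\cdot|^{\pm1}$.

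A generic representation is a product of essentially square-integrable representations attached to unlinked segments \cite[Theorem 9.7]{Zel80}. Each segment of $\pi$ lies wholly in $A$ or wholly in $B$. Therefore $\pi=\pi_A\times\pi_B$, with $\pi_A$ and $\pi_B$ irreducible and generic, of supports $A$ and $B$. By the geometric lemma \cite[2.12]{BZ77}, the normalized Jacquet module consists of one copy of $\pi_A\otimes\pi_B$ and of subquotients whose first factor has a member of $B$ in its support. Hence
\[
\pi^{\frp_1}_\alpha\cong(\pi_A\otimes\pi_B)^{M_1}.
\]
This proves (1), as $\pi$ is unramified exactly when $\pi_A$ and $\pi_B$ are.

In the situation of (2), $\pi_A$ and $\pi_B$ are twists of generic unramified representations, so all segments have length one. Thus no two characters in $A\cup B$ differ by $|\cdot|$, and $\WD(\rho)$ has zero monodromy. Inertia therefore acts semisimply, through $\theta$ on the constituents coming from $A$ and trivially on the others. If $\theta=1$ we are done. Otherwise the two eigenspaces of inertia are stable under $\phi$, and the eigenvalues of $\phi$ identify them with the image and kernel of $e_v$.
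\end{proof}

\section{Forms on definite unitary groups}\label{unitary}

Let $G/L^+$ be a unitary group in $n$ variables for $L/L^+$, compact at infinity and quasi-split at all finite places. We identify $G(L_v^+)$ with $\GL_n(L_v)$ at split places. Fix a weight $\lambda$, and let $M_\lambda$ be the associated $\cO$-lattice with its action of $\prod_{v\mid l}\GL_n(\cO_{L_v})$, as in \cite[\S2.2]{Ger19}. Let $U\subset G(\bbA_{L^+}^\infty)$ be open and compact, integral above $l$, and hyperspecial outside a finite set $S_1\supset S$ of split places. Put
\[
\cA_\lambda(U)=\{f:G(L^+)\backslash G(\bbA_{L^+}^\infty)\to M_\lambda\ :\ f(gu)=u_l^{-1}f(g)\text{ for }u\in U\}.
\]
This is a finite free $\cO$-module. The spherical Hecke operators at split places outside $S_1$ act on it. Let $\cA(U)$ be its localization at the maximal ideal given by $\rb$.

By Labesse's base change \cite[Corollaire 5.3]{Lab11} and the irreducibility of $\rb$,
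\begin{equation}\label{decomp}
\cA(U)\otimes\Ql=\bigoplus_\Pi(\Pi^\infty)^U,
\end{equation}
where $\Pi$ runs, with multiplicity, over the automorphic representations of $G$ of weight $\lambda$ whose base change is a RACSDC representation $\pi$ with $r(\pi)$ lifting $\rb$. For each non-zero summand, $\pi$ is unramified outside $S_1$ and $\Pi_v\cong\pi_v$ at split places. Conversely, every such $\pi$ unramified outside $S$ arises from some $\Pi$ with vectors fixed by a product $U^S$ of hyperspecial subgroups \cite[Th\'eor\`eme 5.4]{Lab11}. We fix $U^S$ in what follows.

The representations $r(\pi)$ give an action of $R_{S_1}$ on \eqref{decomp}, by a scalar on each summand. As $R_{S_1}$ is generated by traces, Chebotarev's theorem shows that its image is the Hecke algebra. So $R_{S_1}$ acts on $\cA(U)$.

Fix $s$ with $[L(\zeta_{l^{s+1}}):L]>n$. Then $G(L^+)\subset\GL_n(L)$ has no element of order $l^{s+1}$. Call a continuous surjection $\delta:U\to C=\prod_i\bbZ/l^{m_i}$ \emph{liftable} if it lifts to a homomorphism $U\to\prod_i\bbZ/l^{m_i+s}$.

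\begin{lemma}\label{free}
If $\delta$ is liftable, then every $\cO[C]$-direct summand of $\cA_\lambda(\ker\delta)$ is free over $\cO[C]$.
\end{lemma}
\begin{proof}
For each $t$, the group $t^{-1}G(L^+)t\cap U$ is finite. Its image in $\prod\bbZ/l^{m_i+s}$ is killed by $l^s$, so its image in $C$ is trivial. Hence $C$ acts freely on $G(L^+)\backslash G(\bbA_{L^+}^\infty)/\ker\delta$. Decomposing functions according to their support shows that $\cA_\lambda(\ker\delta)$ is free. Its summands are free because $\cO[C]$ is local.
\end{proof}

\subsection*{Patching}

Let $D$ be a finitely generated $\bbZ_l$-module and $\Lambda=\cO[[D]]$. Let $\be$ be either the identity or the ordinary projector of Section \ref{hida}; what matters is that it is defined by operators above $l$ and commutes with the other operators in use. For the minimal theorem, $D=0$ and $\be=1$.

Suppose given, for all large $N$, a level $U_N=U_{N,S}U^S$ and a liftable surjection $\delta_N:U_N\to D/l^N$, trivial on $U^S$. Put $H_N=\be\cA(\ker\delta_N)$, a module over $R_S\hot\Lambda$. We assume that \emph{the ranks of the invariants $H_N^D$ are non-zero and bounded}. Let $J\subset R_S\hot\Lambda$ be the intersection of the annihilators of the $H_N$, and put $R=R_S\hot\Lambda\hot\cT$.

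Let $Z\subset\Spec(R^\loc\hot\Lambda)$ be a closed subset with the following property. Suppose that $\Pi$ is as in \eqref{decomp}, at any level, and that $\bigotimes_{v\in S}\Pi_v$ has a non-zero vector fixed by $\be$ on which some $U_{N,S}$ acts by a character $\psi\circ\delta_N$. Then $Z$ contains every point $((\rho_v)_{v\in S},\psi)$ with $\rho_v\cong r(\pi)_v$ over $\Ql$.

Finally put $g=h-d_\infty$ and $R_\infty=(R^\loc\hot\Lambda)[[x_1,\dots,x_g]]$. Let $Z_\infty$ be the preimage of $Z$ in $\Spec R_\infty$, and let $S_\infty=(\Lambda\hot\cT)[[\bbZ_l^h]]$. This is a power series ring over $\Lambda$ in $n^2\#S+d_\infty+g$ variables.

\begin{theorem}\label{patch}
There are a $\Lambda$-algebra map $S_\infty\to R_\infty$, a surjection $R_\infty\to R$ of $R^\loc\hot\Lambda$-algebras, and an $R_\infty$-module $H_\infty$, with the following properties. We regard homomorphisms $x:R\to\cO$ as points of $\Spec R_\infty$.
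\begin{enumerate}
\item $H_\infty$ is non-zero and finite free over $S_\infty$, and $\Supp H_\infty\subset Z_\infty$.
\item If $x\in\Supp H_\infty$, then $x(J)=0$.
\item If $x|_{R_S\hot\Lambda}$ is an eigensystem of every $H_N$, then $x\in\Supp H_\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $N$ choose $Q=Q_N$ by Proposition \ref{primes}, with $q_v\equiv1\bmod l^{N+s}$, and take each $\Delta_v$ of order $l^N$. Replace the factor of $U_N$ at each $v\in Q$ by $\frp$. The resulting group has a liftable surjection onto $D/l^N\times\Delta_Q$, with kernel $U'_N$, say. Let $H'_N$ be the summand of $\be\cA(U'_N)$ obtained by taking the $\alpha_v$-part at every $v\in Q$. It is free over $\cO[D/l^N\times\Delta_Q]$ by Lemma \ref{free}. In particular its $\Delta_Q$-coinvariants are $\cO$-free.

Apply Proposition \ref{local} to each summand of \eqref{decomp}. By its second part, $R_{S\cup Q}[\Delta_Q]$ acts on $H'_N$ through $R^Q$. By its first part,
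\begin{equation}\label{rational}
(H'_N)_{\Delta_Q}\otimes\Ql\cong H_N\otimes\Ql
\end{equation}
as $R_S\hot\Lambda$-modules. So $J$ kills $(H'_N)_{\Delta_Q}$, and the rank of $H'_N$ over the group ring equals the rank of $H_N^D$. Passing to a subsequence, we may assume that this is a constant $m>0$.

Identify $\Delta_Q$ with $(\bbZ/l^N)^h$, so that $S_N=\cT[D/l^N\times\Delta_Q]$ is a quotient of $S_\infty$ by an ideal contained in $\frm_{S_\infty}^N$. Let $\fra=\ker(S_\infty\to\Lambda\hot\cT)$. Choose an $S_N$-basis of $H'_N\otimes\cT$. Choose a surjection $R_\infty\to R^Q\hot\Lambda\hot\cT$ of $R^\loc\hot\Lambda$-algebras, and lift the natural map from $S_\infty$ through it as a map of $\Lambda$-algebras. We obtain continuous homomorphisms
\begin{align*}
i_N&:S_\infty\to R_\infty,& a_N&:R_\infty\to M_m(S_N),\\
p_N&:R_\infty\twoheadrightarrow R,& b_N&:R/JR\to M_m(S_N/\fra),
\end{align*}
where $a_N$ and $b_N$ give the actions on $H'_N\otimes\cT$ and on its coinvariants. The composites $a_Ni_N$ and $p_Ni_N$ are the natural maps, and $a_N\equiv b_Np_N\bmod\fra$.

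Moreover $a_N$ kills the ideal of $Z$. Indeed, the image $\bbT$ of $R^Q\hot\Lambda$ in $\End H'_N$ is reduced and finite flat over $\cO$. By the choice of $Z$, its ideal vanishes at every $\Zl$-point of $\bbT\otimes\cT$, and so maps to zero in this ring.

Each of the four sources is topologically finitely generated over $\cO$. Modulo the $j$-th powers of the maximal ideals of $R_\infty$, $R$ and $S_\infty$, the four targets are finite and independent of $N\geq j$. By a diagonal argument there is a subsequence along which, for every $j$, the four reduced maps are eventually constant. Their limits $i,a,p,b$ satisfy the same relations, $a$ kills the ideal of $Z$, and $p$ is surjective because it is so modulo $\frm_R^2$. Let $H_\infty=S_\infty^m$, with $R_\infty$ acting by $a$. Then (1) holds.

Any $x:R\to\cO$ kills the image of $\fra$. It therefore lies in $\Supp H_\infty$ if and only if it lies in the support of $H_\infty/\fra$. Since $R_\infty$ acts on the latter through its quotient $R/JR$, we get (2).

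Let $x$ be as in (3). For fixed $j$ and large $N$ in our subsequence,
\[
(H_\infty/\fra)\otimes_{R,x}\cO/\frm_\cO^j\cong(H'_N)_{\Delta_Q}\otimes_{R_S\hot\Lambda,x}\cO/\frm_\cO^j.
\]
By \eqref{rational}, $(H'_N)_{\Delta_Q}\otimes_{R_S\hot\Lambda,x}\cO$ has positive rank, so the right side has length at least $j$. As $j$ is arbitrary, $(H_\infty/\fra)\otimes_{R,x}\cO$ has positive rank. This proves (3).
\end{proof}

\begin{lemma}\label{support}
Let $B$ be a power series ring over $\cO$, let $A$ be a $B$-algebra, and let $W$ be an $A$-module which is finite free over $B$. Then every irreducible component of $\Supp_AW$ has dimension $\dim B$.
\end{lemma}
\begin{proof}
The image of $A$ in $\End_BW$ is finite and torsion-free over $B$, so its minimal primes contract to zero in $B$.
\end{proof}

\section{The minimal lifting theorem}

The two lifting theorems share the following hypotheses. Let $F$ be an imaginary CM field, $n\geq1$, and $l$ an odd prime. Let $\rho:G_F\to\GL_n(\cO)$ and $\mu:G_{F^+}\to\cO^\times$ be continuous.
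\begin{itemize}
\item[(A)] $\rho$ is unramified almost everywhere, $\rho^c\cong\rho^\vee\epsilon^{1-n}\mu|_{G_F}$, and $\mu$ has the same value on all complex conjugations.
\item[(B)] $\rb$ is absolutely irreducible, $\rb(G_{F(\zeta_l)})$ is adequate, and $\zeta_l\notin F$.
\item[(C)] There are a RAECSDC pair $(\pi,\chi)$ and a model $(\rho',\mu')$ over $\cO$ of $(r(\pi),r(\chi))$ with $(\rb',\overline\mu')=(\rb,\overline\mu)$.
\end{itemize}

\begin{theorem}\label{minimal}
Assume \textup{(A)}, \textup{(B)}, \textup{(C)} and the following.
\begin{enumerate}
\item At each finite place $v\nmid l$ of $F$, either $\pi_v$ and $\rho|_{G_{F_v}}$ are unramified, or $\rho'|_{G_{F_v}}\leadsto\rho|_{G_{F_v}}$.
\item At each $v\mid l$, $\pi_v$ is potentially unramified and $\rho'|_{G_{F_v}}\sim\rho|_{G_{F_v}}$.
\end{enumerate}
Then $(\rho,\mu)$ is automorphic. If $\pi$ has level prime to $l$ and $\rho$ is crystalline above $l$, it is automorphic of level prime to $l$.
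\end{theorem}
\begin{proof}
The character $\mu/\mu'$ takes values in $1+\frm_\cO$. Taking determinants in (A), and using that $\rho$ and $\rho'$ have the same Hodge--Tate weights, we see that it has finite order. This order is a power of $l$, so $\mu/\mu'=\eta^2$ for a character $\eta$ of $l$-power order. Write $\mu'|_{G_F}=\psi\psi^c$ by Lemma \ref{bc}(3). Then $\rho\otimes(\psi\eta)^{-1}$ and $\rho'\otimes\psi^{-1}$ have the same reduction, and both satisfy $r^c\cong r^\vee\epsilon^{1-n}$.

Take a finite set of finite places of $F^+$ containing those above $l$ and those above which any of $F/F^+$, $\rho$, $\pi$, $\psi$, $\eta$ ramifies. By Lemma \ref{bc}(2), choose $L=L^+F$, soluble over $F$ and linearly disjoint from $\overline F^{\ker\rb}(\zeta_l)$, with large completions at these places. Let $S$ be the set of places of $L^+$ above them. We can arrange that the hypotheses of Section \ref{def} hold for the twisted reduction, that $\eta_v=1$ for $v\in S$, and that above $l$ the character $\psi$ is crystalline and $\pi$ becomes unramified. We also arrange that the completions above $l$ contain the fields $E$ implicit in hypothesis (2).

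For the moment write $\rho$, $\rho'$ and $\pi$ for the twisted objects over $L$, and let $\lambda$ be the weight of $\pi$. For $v\in S$, let $R_v$ be the ring of Proposition \ref{rings}(1) if $v\nmid l$, and $R_v^{\lambda,L_v}$ if $v\mid l$. By that proposition and Theorem \ref{lgc}, $\rho'_v$ lies on just one component $C_v$ of $\Spec R_v$. Since $\rho'_v\sim\rho_v$, this component contains $\rho_v$.

Choose $U$, hyperspecial above $l$ and outside $S$, such that $\pi$ contributes to $\cA(U)$. Apply Theorem \ref{patch} with
\[
D=0,\qquad\be=1,\qquad U_N=U,\qquad Z=\Spec\widehat\bigotimes_{v\in S}R_v.
\]
Then $Z_\infty$ is equidimensional of dimension $1+n^2\#S+d_\infty+g=\dim S_\infty$. By Lemma \ref{support}, $\Supp H_\infty$ is a union of components of $Z_\infty$.

With their given bases as framings, $\rho$ and $\rho'$ define points $x,x':R\to\cO$. By Theorem \ref{patch}(3), $x'\in\Supp H_\infty$. The only component of $Z_\infty$ through $x'$ is the one above $\prod C_v$, and it contains $x$. So $x\in\Supp H_\infty$, and $x$ kills the annihilator $J$ of $\cA(U)$. Thus $x$ is an eigensystem of $\cA(U)$, and $\rho$ is automorphic over $L$.

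We return to the original notation. By Lemma \ref{bc}(1) and untwisting, $\rho\cong r(\pi_1)$ for some $\pi_1$. Multiplying $\chi$ by the Hecke character of odd order attached to $\mu/\mu'$ gives $\chi_1$ such that $(\pi_1,\chi_1)$ is RAECSDC and $r(\chi_1)=\mu$. If $\rho$ is crystalline, then $\pi_1$ is unramified above $l$ by Theorem \ref{lgc}.
\end{proof}

\section{Ordinary forms}\label{hida}

For a finite extension $E/\bbQ_l$ and a weight $\lambda$, define a character of $(\cO_E^\times)^n$ by
\[
\kappa_\lambda(u)=\prod_{\tau,i}\tau(u_i)^{-(\lambda_{\tau,n-i+1}+i-1)}.
\]
A representation of $G_E$ is \emph{ordinary of weight $\lambda$} if it is conjugate to an upper triangular one whose diagonal characters satisfy $\prod_i\chi_i(\Art u_i)=\kappa_\lambda(u)$ for $u$ near $1$. If a RACSDC representation $\pi$ of weight $\lambda$ is $\iota$-ordinary, then $r(\pi)$ is ordinary of weight $\lambda$ above $l$ \cite[Theorem 2.4 and Corollary 2.6]{Tho15}.

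Now take the setting of Section \ref{unitary}. Let $T_l=\prod_{v\mid l}(\cO_{L_v}^\times)^n$, the product being over places of $L^+$, and regard $\kappa_\lambda$ as a character of $T_l$. Let $\Iw(b',b)\subset\prod_{v\mid l}\GL_n(\cO_{L_v})$ consist of the matrices which are upper triangular modulo $v^b$ and upper unipotent modulo $v^{b'}$. The group $T_l$ acts on $\cA_\lambda(U^l\Iw(b,b))$ by diamond operators $\langle u\rangle$. Hida's projector $\be$ cuts out the part where the normalized $U_l$-operators are invertible. It commutes with $T_l$, with the operators away from $l$, and with increasing $b$.

\begin{theorem}\label{geraghty}
Fix $U^l$, hyperspecial outside $S$.
\begin{enumerate}
\item The rank of $\be\cA_\lambda(U^l\Iw(0,b))$ is bounded independently of $b$.
\item Let $\Pi$ and $\pi$ be as in \eqref{decomp}. Then $\pi$ is $\iota$-ordinary if and only if $\be\Pi_l^{\Iw(b,b)}\neq0$ for large $b$. If a character $\psi$ of $T_l$ occurs in this space, then the $r(\pi)_v$, $v\mid l$, can be made upper triangular with diagonal characters inducing $\kappa_\lambda\psi$ on $T_l$.
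\item Let $\bbT^{\mathrm{ord}}$ be the inverse limit over $b$ of the algebras generated on $\be\cA_\lambda(U^l\Iw(b,b))$ by the $\langle u\rangle$ and the Hecke operators at split places outside $S$. Let $x:\bbT^{\mathrm{ord}}\to\cO$ be a continuous homomorphism, and suppose that $\kappa_\lambda(u)x(\langle u\rangle)=\kappa_{\lambda'}(u)$ near $1$ for a weight $\lambda'$. Then $x$ gives the Hecke eigenvalues outside $S$ of an ordinary form of weight $\lambda'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from \cite[Lemma 2.5.2]{Ger19}. For (2) see \cite[\S\S2.7 and 5.1]{Ger19} and \cite[\S2]{Tho15}. Part (3) is independence of weight together with the control theorem \cite[Proposition 2.6.1 and Lemma 2.6.4]{Ger19}. In each statement we are free to shrink $U^l$, so no smallness hypothesis is needed.
\end{proof}

\section{The ordinary lifting theorem}

\begin{theorem}\label{ordinary}
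Assume \textup{(A)}, \textup{(B)} and \textup{(C)}. Suppose that $\rho$ is ordinary at each place above $l$ and that $\pi$ is $\iota$-ordinary. Then $\rho$ is ordinarily automorphic. If $\rho$ is crystalline (resp.\ potentially crystalline) above $l$, the level is prime to $l$ (resp.\ potentially prime to $l$).
\end{theorem}
\begin{proof}
The last assertion follows from the first and Theorem \ref{lgc}.

We begin by twisting. The character $\mu$ is algebraic because $\rho$ is ordinary. By Lemma \ref{bc}(3), write $\mu'=\psi\psi^c$ and $\mu/\mu'=\eta\eta^c$ on $G_F$. Dividing $\eta$ by the Teichm\"uller lift of its reduction, we may assume $\overline\eta=1$. Twist $\rho$ by $(\psi\eta)^{-1}$ and $\rho'$ by $\psi^{-1}$. We may thus assume that $\rho^c\cong\rho^\vee\epsilon^{1-n}$ and that $\pi$ is RACSDC, of weight $\lambda$ say.

Choose $a\geq1$ with $l^a\geq n$, and $s$ with $[F(\zeta_{l^{s+1}}):F]>n$. As in the proof of Theorem \ref{minimal}, pass to a soluble extension $L$, now linearly disjoint from $\overline F^{\ker\rb}(\zeta_{l^{s+1}})$. Then the same $s$ serves for $L$. We can arrange that the hypotheses of Section \ref{def} hold, that $\rho$ and $\pi$ are unramified outside $S$, that $S'=\{v\in S:v\nmid l\}$ is non-empty, and that:
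\begin{itemize}
\item[(i)] $\rb_v$ is trivial for $v\in S$;
\item[(ii)] for $v\in S'$, inertia acts unipotently in $\rho_v$ and $\rho'_v$, and $q_v\equiv1\bmod l^{a+s}$;
\item[(iii)] for $v\mid l$, we have $[L_v:\bbQ_l]>n(n+1)/2+1$ and the diagonal characters of $\rho'_v$ are crystalline;
\item[(iv)] for $v\mid l$, the diagonal characters of $\rho_v$ and $\rho'_v$ are trivial on the roots of unity of $L_v$.
\end{itemize}
Only (iv) needs comment. Start from a local field satisfying (i) and (iii). Its maximal unramified extension contains a finite number $l^m$ of $l$-power roots of unity. Adjoin them, and then make an unramified extension of degree $l^m$. The norm of this last extension kills the $l$-power roots of unity, so the restricted characters are trivial on them. By (i) they are trivial on the roots of unity of order prime to $l$.

Let $D_l=T_l/\mathrm{torsion}\cong\bbZ_l^{n[L^+:\bbQ]}$, let $\Gamma=\langle\gamma\rangle$ be cyclic of order $l^a$, and put $D=D_l\times\Gamma$. For $v\in S'$ fix a surjection $\omega_v:k(v)^\times\to\Gamma$. For $N\geq a$, let $U_N$ be the Iwahori subgroup at the places of $S'$, and $\Iw(0,b_N)$ above $l$. Here $b_N\geq N$ is so large that the diagonal entries define a homomorphism $\Iw(0,b_N)\to D_l/l^{N+s}$. Let $\delta_N$ be the product of its reduction modulo $l^N$ with
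\[
u\mapsto\prod_{v\in S'}\prod_{i=1}^n\omega_v(u_{v,ii})^i\in\Gamma.
\]
This is liftable, by (ii).

The rank of $H_N^D=\be\cA(U_N)$ is bounded by Theorem \ref{geraghty}(1). It is non-zero for large $N$, because $\pi$ contributes. Indeed, $\pi$ has Iwahori-fixed vectors at $S'$ by (ii) and Theorem \ref{lgc}, and $T_l$ acts trivially on its ordinary vectors by (iii) and Theorem \ref{geraghty}(2).

We next define $Z$. By (i), (iii) and (iv), $\kappa_\lambda$ is a character of $D_l$ with trivial reduction. At $v\mid l$ we impose on $(\rho_v,\psi)$ the condition that $(\rho_v,\kappa_\lambda\psi|_{D_v})$ lie in $\Spec R_v^\triangle$. At $v\in S'$, a lift of $\rb_v$ is a pair $(\Phi_v,\Sigma_v)\equiv(1,1)$ with $\Phi_v\Sigma_v\Phi_v^{-1}=\Sigma_v^{q_v}$. Here $\Sigma_v$ is the image of a generator of tame inertia, chosen to map to $\gamma$ under $\omega_v\circ\Art^{-1}$. We impose the condition
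\[
\det(X-\Sigma_v)=\prod_{i=1}^n(X-\gamma^i).
\]
This set $Z$ has the property required for Theorem \ref{patch}. Above $l$ this is Theorem \ref{geraghty}(2). At $v\in S'$, if the Iwahori subgroup acts on a vector of $\pi_v$ by a character $\prod\theta_i(u_{ii})$, then the cuspidal support of $\pi_v$ consists of characters extending the $\theta_i$ \cite[Theorem 7.7]{Roc98}, and we apply Theorem \ref{lgc}.

Apply Theorem \ref{patch}. Let $\zeta\in\cO$ have order $l^a$, and for $z\in\{1,\zeta\}$ let $Z_z\subset Z_\infty$ be the locus $\gamma=z$. With $R_v^z$ the ring of Lemma \ref{taylor} for $q=q_v$, it is the underlying set of
\[
\Spec\Big(\widehat\bigotimes_{v\mid l}R_v^\triangle\hot\widehat\bigotimes_{v\in S'}R_v^z\Big)[[x_1,\dots,x_g]].
\]
So it is equidimensional of dimension $1+n^2\#S+d_\infty+n[L^+:\bbQ]+g$. This is also the dimension of the power series ring $S_\infty/(\gamma-z)$. Lemma \ref{support}, applied to $H_\infty/(\gamma-z)$, shows that $Z_z\cap\Supp H_\infty$ is a non-empty union of components of $Z_z$.

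Since $Z_\zeta$ is irreducible, it is contained in $\Supp H_\infty$. Hence so is the special fibre of $Z_1$, which equals that of $Z_\zeta$. Each component of $Z_1$ is a product of local components. For each $v\in S'$, Lemma \ref{taylor} gives a point of characteristic $l$ lying on that local component alone. As completed tensor products over $k$ are faithfully flat over each factor, some point of the special fibre of $Z_1$ lies above all these points. It belongs to $\Supp H_\infty$ and to no other component of $Z_1$. It follows that $Z_1\subset\Supp H_\infty$.

Finally, define $x:R\to\cO$ by $\rho$ with its given framing, by $\gamma\mapsto1$, and by the character $\psi$ of $D_l$ for which $\kappa_\lambda\psi$ is induced by the diagonal characters of $\rho$. This character exists by (iv), and $x\in Z_1$ by (ii). Therefore $x(J)=0$.

Let $U^l$ be pro-unipotent Iwahori at the places of $S'$. The algebra $\bbT^{\mathrm{ord}}$ of this level acts continuously on $\prod_NH_N$, and its image lies in the compact ring $(R_S\hot\Lambda)/J$. So $x$ induces a continuous homomorphism $\bbT^{\mathrm{ord}}\to\cO$. It satisfies the hypothesis of Theorem \ref{geraghty}(3), with $\lambda'$ the weight of $\rho$. Hence $\rho|_{G_L}$ is ordinarily automorphic, and Lemma \ref{bc}(1) completes the proof.
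\end{proof}

\end{document}
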